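\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The optimal exponent in the second boundary value problem]{The optimal integrability exponent in the second boundary value problem of the prescribed affine mean curvature and Abreu's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J40, 35B45, 35J96, 53A15}
\keywords{Affine mean curvature equation, Abreu's equation, second boundary value problem, linearized Monge-Amp\`ere equation, Faber-Krahn inequality}

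\begin{abstract}
We study the second boundary value problem for $U^{ij}w_{ij}=f$, $w=(\det D^2u)^{\theta-1}$, $\theta<1/n$, on uniformly convex domains in $\R^n$. By a theorem of Le, it is solvable in $W^{4,p}$ for every $f\in L^p$ when $\theta\geq 0$ and $p>n$. We prove that this solvability holds if and only if $1/p\le 1/n+\theta$. The exact range is therefore $p\geq \frac{n(n+2)}{2n+2}$ for the prescribed affine mean curvature equation and $p\geq n$ for Abreu's equation. In the plane we also solve the endpoint case $\theta=1/2$. The proof rests on a Faber-Krahn inequality for the linearized Monge-Amp\`ere operator which requires bounds on the Hessian determinant only on the support of the test function.
\end{abstract}
\maketitle

\section{Introduction and the main result}

This paper determines how much integrability of the right hand side is needed to solve the second boundary value problem of the prescribed affine mean curvature equation and its relatives. Let $n\geq 2$, let $\Omega\subset\R^n$ be a bounded, uniformly convex domain, and let $G$ be a smooth function on $(0,\infty)$ with $G'>0$ and $G''<0$. We look for a uniformly convex function $u$ such that
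\begin{equation}\label{eq}
U^{ij}w_{ij}=f,\qquad w=G'(\det D^2u)\qquad\text{in }\Omega,
\end{equation}
\begin{equation}\label{bc}
u=\varphi,\qquad w=\psi\qquad\text{on }\p\Omega.
\end{equation}
Here $(u^{ij})=(D^2u)^{-1}$, and $U=(U^{ij})=(\det D^2u)(u^{ij})$ is the cofactor matrix. By a \emph{uniformly convex solution in $W^{4,p}(\Omega)$} we mean a solution $u\in W^{4,p}(\Omega)\cap C^2(\ov\Omega)$ with $D^2u>0$ on $\ov\Omega$. For $p>n/2$, membership in $C^2(\ov\Omega)$ is automatic.

The model case is
\begin{equation}\label{power}
G'(t)=t^{\theta-1}.
\end{equation}
For $\theta=\frac1{n+2}$, the graph of $u$ has affine mean curvature $-f/(n+1)$, and \eqref{eq}-\eqref{bc} is the problem posed by Trudinger and Wang \cite{TW05} in their work on the affine Plateau problem. For $\theta=0$, \eqref{eq} is Abreu's equation \cite{Ab} from toric K\"ahler geometry. Chau and Weinkove \cite[Remark 1.1]{CW} asked for the weakest assumption on $f$ that produces a $W^{4,p}$ solution. We consider the following form of their question.

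\smallskip
\noindent{\bf Problem.} {\it Given $G$, for which $p$ does \eqref{eq}-\eqref{bc} have a uniformly convex solution in $W^{4,p}(\Omega)$ for every $f\in L^p(\Omega)$?}
\smallskip

Put $b(t):=t^{1-1/n}G'(t)$. The conditions on $G$ used in \cite{Le2} can be written as
\begin{itemize}
\item[(A1)] $b$ is nonincreasing;
\item[(B2)] $G(t)-tG'(t)\to\infty$ as $t\to\infty$;
\item[(A3)] $b(t)\to\infty$ as $t\to0$.
\end{itemize}
For \eqref{power}, the three together amount to $0\le\theta<1/n$. The earlier results are as follows.
\begin{itemize}
\item Trudinger and Wang \cite{TW08} treated $0<\theta<1/n$ with bounded $f\le0$.
\item Le \cite{Le1} treated $\theta<1/n$ with $f\le 0$ in $L^p$, $p>n$.
\item Chau and Weinkove \cite{CW} removed the sign condition. For $0<\theta<1/n$ they required $f\in L^p$ with $p>n$, and $f^+\in L^q$ with $q>1/\theta$.
\item Le \cite[Theorem 1.1]{Le2} obtained solvability for every $f\in L^p$, $p>n$, under (A1), (B2) and (A3). For $\theta<0$ he obtained it when $\|f^+\|_{L^n}$ is small.
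\end{itemize}
Later work, such as \cite{Le3,LZ}, concerns structured right hand sides depending on $u$. For general $f=f(x)$, the theorem of \cite{Le2} is the best result known to us. The singular solutions in \cite[Remark 1.5]{Le2} suggest that neither the threshold $n$ nor (B2) can be relaxed. However, those examples couple $\theta$ and $p$ in a particular way, and they do not identify the threshold of a fixed equation with $\theta\neq0$.

\subsection{The main result}
We replace (B2) and the restriction $p>n$ by a single condition:
\begin{equation}\tag{B$_p$}
\limsup_{t\to\infty}\ t^{1+\frac1n-\frac1p}\,G'(t)>0.
\end{equation}

\begin{thm}\label{main}
Let $n/2<p<\infty$. Assume (A1) and (B$_p$), and if $n\geq3$ assume also (A3). Let $\Omega\subset\R^n$ be bounded and uniformly convex with $\p\Omega\in C^{3,1}$. Let
\[
f\in L^p(\Omega),\qquad \varphi\in W^{4,\max\{p,n\}}(\Omega),\qquad \psi\in W^{2,p}(\Omega),\qquad \inf_\Omega\psi>0 .
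\]
Then \eqref{eq}-\eqref{bc} has exactly one uniformly convex solution $u\in W^{4,p}(\Omega)$.
\end{thm}

The corresponding estimate involves the modulus $\omega_f(\delta):=\sup_{|E|\le\delta}\|f^+\|_{L^p(E)}$.

\begin{thm}\label{est}
The solution in Theorem \ref{main} satisfies
\[
\|u\|_{W^{4,p}(\Omega)}\le C,\qquad D^2u\geq C^{-1}I_n,
\]
where $C$ depends only on $n,p,G,\Omega,\varphi$, $\|\psi\|_{W^{2,p}(\Omega)}$, $\inf_\Omega\psi$, $\|f\|_{L^p(\Omega)}$ and $\omega_f$. If the upper limit in (B$_p$) is infinite, $C$ does not depend on $\omega_f$. If $p>n$, $C$ depends on $\varphi$ only through $\|\varphi\|_{W^{4,p}(\Omega)}$.
\end{thm}

For \eqref{power} we have $b(t)=t^{\theta-1/n}$, and the quantity in (B$_p$) is $t^{\theta+1/n-1/p}$. This gives the following.

\begin{cor}\label{cor}
Let $G'(t)=t^{\theta-1}$, where either $\theta<1/n$, or $n=2$ and $\theta=1/2$. If $1<p<\infty$ and
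\begin{equation}\label{range}
\frac1p\le\frac1n+\theta,
\end{equation}
then \eqref{eq}-\eqref{bc} has a unique uniformly convex solution in $W^{4,p}(\Omega)$ for all data as in Theorem \ref{main}.
\end{cor}

Thus the affine mean curvature can be prescribed arbitrarily in $L^p$ for $p\geq\frac{n(n+2)}{2n+2}$, which for surfaces means $p\geq4/3$. The range $-1/n<\theta<0$, where (B2) fails, is covered with no sign or smallness condition on $f$.

\begin{rem}\label{compare}
If $p>n$, then (B2) forces the upper limit in (B$_p$) to be infinite. Hence Theorems \ref{main} and \ref{est} contain Theorems 1.1 and 1.2 of \cite{Le2}.
\end{rem}

\begin{rem}\label{oneside}
The two parts of $f$ play different roles in Theorem \ref{main}.
\begin{itemize}
\item[(a)] Condition (B$_p$) may be replaced by the assumption that $f^+\in L^q(\Omega)$ and (B$_q$) holds for some finite $q\geq p$. It may be omitted if $f\le0$.
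\item[(b)] Condition (A3) may be omitted in any dimension if $\|f^-\|_{L^p(\Omega)}$ is smaller than a constant depending on $n,p,G$ and $|\Omega|$.
\end{itemize}
\end{rem}

\subsection{Optimality of the assumptions}
Outside the range \eqref{range}, a solution need not exist.

\begin{thm}\label{nonex}
Let $G'(t)=t^{\theta-1}$ with $\theta<1/n$, and let $1<p<\infty$ satisfy $\frac1p>\frac1n+\theta$. Take $\Omega=B_1$, $\varphi=0$ and $\psi=1$. Then there is $f\in L^p(B_1)$ for which \eqref{eq}-\eqref{bc} has no uniformly convex solution in $W^{4,p}(B_1)$. If $\theta<-1/n$, one can take $f$ constant.
\end{thm}

Corollary \ref{cor} and Theorem \ref{nonex} answer the Problem for \eqref{power}, for all $\theta<1/n$ and all $1<p<\infty$, including the critical exponent. The hypothesis on $\varphi$ is also the best possible in the scale $W^{4,q}$.

\begin{rem}\label{bdry}
There is a function $\varphi$ on a ball, lying in $W^{4,q}$ for every $q<n$, such that \eqref{eq}-\eqref{bc} with $f=0$ and $\psi=G'(1)$ has no uniformly convex solution in any $W^{4,p}$, $p>1$.
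\end{rem}

We do not settle the endpoint $\theta=1/n$ for $n\geq3$ and large $f^-$. We also do not claim that (B$_p$) is necessary for functions $G'$ other than powers.

\subsection{On the proof of the global $W^{4,p}$ estimates}
As in the works cited above, the main task is to bound $d:=\det D^2u$ from above and below. In \cite{Le2} this is done with the Aleksandrov-Bakelman-Pucci (ABP) estimate, applied to \eqref{eq} and to its Legendre transform. That argument requires $f\in L^n$, and it already gives the determinant bounds needed at $p=n$ when $\theta\geq 0$ and the boundary data are smooth.

Maximum principles for $U^{ij}\p_{ij}$ with right hand side in $L^p$, $p>n/2$, are known through the Sobolev inequality of Tian and Wang \cite{TiW} and the work of Le and Nguyen \cite{LN}. They assume control of the Monge-Amp\`ere measure on whole sections of $u$, which is what we are trying to prove. The following inequality has no such assumption.

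\begin{thm}\label{FK}
Let $\Omega\subset\R^n$ be a bounded convex domain, and let $u\in C^2(\ov\Omega)$ satisfy $D^2u>0$ on $\ov\Omega$. Let $\eta\in W^{1,2}(\Omega)\cap C(\ov\Omega)$ vanish on $\p\Omega$, and suppose that $\det D^2u\geq\lambda>0$ in $V:=\{\eta\neq0\}$. Then
\[
\int_\Omega\eta^2\,dx\le \frac{C(n)}{\lambda}\Big(|V|\int_V\det D^2u\,dx\Big)^{1/n}\int_\Omega U^{ij}\eta_i\eta_j\,dx .
\]
\end{thm}

We apply it on the sets $\{d<2\min d\}$ and $\{d>\frac12\max d\}$, where $d$ is pinched by definition. The $L^1$ bound for $d$ from \cite[Lemma 2.2]{Le2} shows that the second set has measure at most $C/\max d$. This gain produces the exponent in \eqref{range}.

To prove Theorem \ref{FK}, we touch a torsion function by translates of $u$, a form of the ABP method used by Savin \cite{S1}, and we do the same for the Legendre transform $u^*$. The first argument bounds the volume of a section of $u^*$, and the second bounds the volume of a section of $u$. Neither bound suffices by itself, but the two sections are essentially polar to each other, so their volumes cannot both be small.

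Section 2 contains the proofs of Theorems \ref{FK}, \ref{main} and \ref{est}. Section 3 contains those of Theorem \ref{nonex} and the remarks.

\section{Proof of the main theorem}

We write $d=\det D^2u$ throughout. For $u\in C^2(\ov\Omega)$, the matrix $U$ is divergence free in the sense of distributions.

\begin{proof}[Proof of Theorem \ref{FK}]
Replacing $\eta$ by $(|\eta|-\e)^+$ and letting $\e\to0$ at the end, we may assume that $\eta$ has compact support in a smooth open set $E\Subset V$. Approximating $u$ in $C^2(\ov\Omega)$, we may assume that $u$ is smooth. Let
\[
u^*(y)=\max_{x\in\ov\Omega}\,\big(x\cdot y-u(x)\big)\quad(y\in\R^n),\qquad E^*=Du(E).
\]
Then $u^*$ is smooth near $\ov{E^*}$, $D^2u^*(Du)=(D^2u)^{-1}$, and $|E^*|=\int_Ed$. Let $v$ and $v^*$ be the positive solutions of
\[
u^{ij}v_{ij}=-1\ \text{ in }E,\quad v=0\ \text{ on }\p E;\qquad
u^{*ij}v^*_{ij}=-1\ \text{ in }E^*,\quad v^*=0\ \text{ on }\p E^*.
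\]
We claim that
\begin{equation}\label{minv}
\min\{v(x),v^*(Du(x))\}\le C(n)\big(|E|\,|E^*|\big)^{1/n}\qquad\text{for all }x\in E.
\end{equation}
After a translation and the subtraction of an affine function from $u$, it is enough to check this at $x=0$, with $u(0)=0$ and $Du(0)=0$. Then $u\geq0$ and $u^*(0)=0$. Put
\[
h=\min\{v(0),v^*(0)\},\qquad S=\{x\in\Omega:u(x)<h\},\qquad S^*=\{y\in\R^n:u^*(y)<h\}.
\]

\emph{Step 1: $|S^*|\le e|E^*|$ and $|S|\le e|E|$.} Fix $y\in S^*$. The function $u(x)-v(x)-x\cdot y$ is at least $-u^*(y)>-h$ on $\p E$, and is at most $-h$ at $x=0$. So its minimum over $\ov E$ is attained in $E$. At a minimum point,
\[
y=D(u-v),\qquad D^2(u-v)\geq0,\qquad u^{ij}(u-v)_{ij}=n+1 .
\]
By the arithmetic-geometric mean inequality, $0\le\det D^2(u-v)\le(1+1/n)^nd\le e\,d$ there. The area formula gives $|S^*|\le e\int_Ed=e|E^*|$.

Next fix $x\in S$. The function $u^*(y)-v^*(y)-x\cdot y$ is at least $-u(x)>-h$ on $\p E^*$, and is at most $-h$ at $y=0$. The same argument gives $|S|\le e\int_{E^*}\det D^2u^*=e|E|$.

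\emph{Step 2: $|S|\,|S^*|\geq c(n)h^n$.} The product is unchanged by a linear change of the variable $x$. By John's lemma we may thus assume $B_1(z)\subset S\subset B_n(z)$ for some $z$. Since $0\in S$, we have $\ov S\subset B_{2n}(0)$. By convexity, $u(x)\geq h|x|/(2n)$ whenever $x\in\ov\Omega$ and $|x|\geq2n$. Hence $u^*(y)<h$ for $|y|<h/(2n)$, and $|S|\,|S^*|\geq|B_1|^2(h/2n)^n$. Together with Step 1, this proves \eqref{minv}.

\emph{Step 3: two Hardy inequalities.} Expand $U^{ij}(\eta_i-\eta v_i/v)(\eta_j-\eta v_j/v)\geq0$ and integrate by parts:
\begin{equation}\label{hardy}
\int_EU^{ij}\eta_i\eta_j\,dx\geq\int_EU^{ij}v_j\Big(\frac{\eta^2}{v}\Big)_i\,dx=\int_E\frac{\eta^2}{v}\,d\,dx .
\end{equation}
Apply the same inequality to $u^*$, $v^*$ and $\eta\circ Du^*$ on $E^*$, and change variables by $y=Du(x)$. The result is
\begin{equation}\label{hardy2}
\int_Eu^{ij}\eta_i\eta_j\,dx\geq\int_E\frac{\eta^2}{v^*(Du)}\,dx .
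\end{equation}
Since $d\geq\lambda$ in $E$, \eqref{hardy}, \eqref{hardy2} and \eqref{minv} yield
\[
\frac2\lambda\int_EU^{ij}\eta_i\eta_j\geq\int_E\eta^2\Big(\frac1v+\frac1{v^*(Du)}\Big)\geq\frac{c(n)}{(|E|\,|E^*|)^{1/n}}\int_E\eta^2 .\qedhere
\]
\end{proof}

Stampacchia's iteration now gives a maximum principle in which the determinant is controlled only on the positivity set.

\begin{lem}\label{mp}
Let $u$ and $\Omega$ be as in Theorem \ref{FK}. Let $n/2<q<\infty$ and $0\le g\in L^q(\Omega)$. Suppose that $z\in W^{1,2}(\Omega)\cap C(\ov\Omega)$ satisfies $\p_i(U^{ij}z_j)\geq-g$ weakly in $\Omega$ and $z\le0$ on $\p\Omega$. If $\lambda\le d\le\Lambda$ in $V=\{z>0\}$, then
\[
\max_{\ov\Omega}z\le C(n,q)\,\Lambda^{1/n}\lambda^{-1}\,|V|^{\frac2n-\frac1q}\,\|g\|_{L^q(V)} .
\]
\end{lem}

\begin{proof}
Put $a(k)=|\{z>k\}|$ and $\e=\frac2n-\frac1q>0$. For $0\le k<l$, take $\eta=\min\{(z-k)^+,l-k\}$ as a test function. Then
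\[
\int U^{ij}\eta_i\eta_j=\int U^{ij}z_i\eta_j\le(l-k)\|g\|_{L^q(V)}\,a(k)^{1-1/q}.
\]
Since $\int\eta^2\geq(l-k)^2a(l)$, Theorem \ref{FK} gives
\[
a(l)\le\frac{K}{l-k}\,a(k)^{1+\e},\qquad K=C(n)\Lambda^{1/n}\lambda^{-1}\|g\|_{L^q(V)}.
\]
If $K=0$ or $a(0)=0$, we are done. Otherwise let $T=2^{1+1/\e}Ka(0)^\e$ and $k_j=(1-2^{-j})T$. By induction, $a(k_j)\le2^{-j/\e}a(0)$. Thus $a(T)=0$.
\end{proof}

From now on, $p$, $\Omega$ and the data are as in Theorem \ref{main}, and (A1) holds. By (A1), $G'$ is a decreasing diffeomorphism of $(0,\infty)$, and
\begin{equation}\label{drop}
G'(t)-G'(2t)\geq(1-2^{-1/2})\,G'(t)\qquad\text{for all }t>0.
\end{equation}
We call a solution $u$ of \eqref{eq}-\eqref{bc} \emph{admissible} if $u\in C^2(\ov\Omega)$, $D^2u>0$ on $\ov\Omega$, and $w\in W^{2,p}(\Omega)$. Since $p>n/2$, we have $W^{2,p}(\Omega)\subset W^{1,2p}(\Omega)\cap C(\ov\Omega)$. In particular, uniformly convex solutions in $W^{4,p}(\Omega)$ are admissible.

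An admissible solution satisfies $\p_i(U^{ij}w_j)=f$ weakly. Moreover, for every $\zeta\in C^2(\ov\Omega)$ vanishing on $\p\Omega$,
\begin{equation}\label{ibp}
\int_\Omega wU^{ij}\zeta_{ij}=\int_\Omega f\zeta+\int_{\p\Omega}\psi\,U^{\nu\nu}\zeta_\nu .
\end{equation}
Here $\nu$ is the outer unit normal, and $U^{\nu\nu}=U^{ij}\nu_i\nu_j$ is the determinant of the restriction $D^2_Tu$ of $D^2u$ to the tangent space. Both facts follow by approximating $u$ in $C^2$ and $w$ in $W^{2,p}$ by smooth functions. For such $\zeta$ we also have
\begin{equation}\label{tang}
D^2_T\zeta=\zeta_\nu\,\mathrm{II}\qquad\text{on }\p\Omega,
\end{equation}
where $\mathrm{II}>0$ is the second fundamental form of $\p\Omega$. We fix a uniformly convex defining function $\rho\in C^2(\ov\Omega)$ of $\Omega$.

In Lemmas \ref{low1}--\ref{up}, $u$ is an admissible solution and $m=\min_{\ov\Omega}d$. Constants are called \emph{universal} if they depend only on $n,p,G,\Omega$ and on bounds for $\|f\|_{L^p}$, $\|\varphi\|_{C^2}$, $\sup\psi$ and $1/\inf\psi$. Fix universal constants $m_0\le1\le M_0$ such that $m_0\le d\le M_0$ on $\p\Omega$.

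\begin{lem}\label{low1}
If $2m\le m_0$, then
\begin{equation}\label{bm}
b(m)\le C(n,p)\,|\{d<2m\}|^{\frac2n-\frac1p}\,\|f^-\|_{L^p(\Omega)}.
\end{equation}
In all cases, $b(m)\le C$ with $C$ universal.
\end{lem}

\begin{proof}
Suppose $2m\le m_0$. Apply Lemma \ref{mp} to $z=w-G'(2m)$, with $q=p$, $g=f^-$, $\lambda=m$ and $\Lambda=2m$. We have $V=\{d<2m\}$, and $\max z\geq cG'(m)$ by \eqref{drop}. This gives \eqref{bm}. If $2m>m_0$, then $b(m)\le b(m_0/2)$.
\end{proof}

The next bound is essentially \cite[Lemma 2.2]{Le2}, which builds on \cite[Lemma 2.2]{CW}. With Lemma \ref{low1} in hand, its proof needs only two derivatives of $\varphi$.

\begin{lem}\label{mass}
We have $\int_\Omega d+\int_{\p\Omega}U^{\nu\nu}\le C$ with $C$ universal.
\end{lem}

\begin{proof}
Choose $\mu$ universal so that $\tilde u=\varphi+\mu\rho$ is convex and $\hat u=\varphi-\mu\rho$ is concave. On $\p\Omega$, put $s=(u-\tilde u)_\nu$. By \eqref{tang}, $0\le D_T^2u=D^2_T\tilde u+s\,\mathrm{II}$. Hence
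\[
s\geq-C,\qquad c\,(s^+)^{n-1}\le U^{\nu\nu}\le C(1+s^+)^{n-1}.
\]
Let $B=\int_{\p\Omega}(s^+)^n$. Since $U^{ij}u_{ij}=nd$ and $\hat u$ is concave,
\[
n\int_\Omega d\le\int_\Omega U^{ij}(u-\hat u)_{ij}=\int_{\p\Omega}U^{\nu\nu}(u-\hat u)_\nu\le C(1+B).
\]
Aleksandrov's maximum principle then gives $\sup|u|\le C(1+B^{1/n})$. By Lemma \ref{low1}, $wd=b(d)d^{1/n}\le Cd^{1/n}$. Taking $\zeta=u-\tilde u$ in \eqref{ibp} and using the convexity of $\tilde u$, we obtain
\[
cB-C\le\int_{\p\Omega}\psi\,U^{\nu\nu}s\le n\int_\Omega wd+\|f\|_{L^1}\sup|u-\tilde u|\le C(1+B^{1/n}).
\]
Thus $B\le C$, and the lemma follows.
\end{proof}

\begin{lem}\label{low2}
If (A3) holds, or if $n=2$, then $m\geq c$ with $c>0$ universal.
\end{lem}

\begin{proof}
Under (A3), this follows from $b(m)\le C$. Now let $n=2$. We may assume $2m\le m_0$. Since $b(m)\geq b(1)$, \eqref{bm} shows that $V=\{d<2m\}$ has measure $|V|\geq c$. Put
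\[
\eta=\log^+\frac{w}{G'(m_0)},\qquad N=\max\eta=\log\frac{G'(m)}{G'(m_0)} .
\]
Then $\eta=0$ on $\p\Omega$. In $V$ we have $w\geq G'(2m)\geq b(1)(2m)^{-1/2}$, while $G'(m)\le Cm^{-1/2}$ by Lemma \ref{low1}. Therefore $\eta\geq N-C$ in $V$.

Test the equation with $\eta$, and use \eqref{ibp} with $\zeta=\rho$ together with Lemma \ref{mass}. This gives
\[
\int_\Omega wU^{ij}\eta_i\eta_j=-\int_\Omega f\eta\le CN,\qquad
\int_\Omega w\tr U\le C\int_\Omega wU^{ij}\rho_{ij}\le C .
\]
Where $\eta>0$ we have $d<1$, so $\det(wU)=b(d)^2\geq b(1)^2$. As $wU$ is a $2\times2$ matrix, it follows that
\[
|D\eta|^2\le b(1)^{-2}\,(w\tr U)\,(wU^{ij}\eta_i\eta_j).
\]
By the Poincar\'e and Cauchy-Schwarz inequalities,
\[
(N-C)|V|\le\int_\Omega\eta\le C\int_\Omega|D\eta|\le C\sqrt N .
\]
Hence $N\le C$, which is the required lower bound for $m$.
\end{proof}

The following lemma is where the exponent in (B$_p$) appears.

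\begin{lem}\label{up}
There is a universal $C_0$ such that, if $\max_{\ov\Omega}d=2T$ with $T\geq M_0$, then
\begin{equation}\label{top}
T^{1+\frac1n-\frac1p}\,G'(T)\le C_0\,\omega_f(C_0/T).
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{mp} to $z=G'(T)-w$, with $q=p$, $g=f^+$, $\lambda=T$ and $\Lambda=2T$. Here $V=\{d>T\}$, so $|V|\le C/T$ by Lemma \ref{mass}. Using \eqref{drop}, we get
\[
c\,G'(T)\le\max z\le C\,T^{\frac1n-1}\,T^{-\frac2n+\frac1p}\,\|f^+\|_{L^p(V)}.\qedhere
\]
\end{proof}

We turn to regularity up to the boundary. When $p\le n$, the function $\varphi$ need not be $C^3$, so the estimates of \cite{TW08} do not apply. The next lemma adapts the volume argument of \cite[Proposition 3.2]{S2} to data in $W^{4,n}$.

\begin{lem}\label{sep}
Let $u\in C(\ov\Omega)$ be convex, with $0<\lambda\le\det D^2u\le\Lambda$ in the Aleksandrov sense and $u=\varphi$ on $\p\Omega$. Then $u$ is Lipschitz, and its tangent plane $\ell_{x_0}$ at any $x_0\in\p\Omega$ satisfies
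\begin{equation}\label{qs}
\kappa|x-x_0|^2\le u(x)-\ell_{x_0}(x)\le\kappa^{-1}|x-x_0|^2\qquad\text{for all }x\in\p\Omega .
\end{equation}
Here $\kappa>0$ depends only on $n,\lambda,\Lambda,\Omega$ and $\varphi$. If $p>n$, it depends on $\varphi$ only through $\|\varphi\|_{W^{4,p}}$.
\end{lem}

\begin{proof}
In this proof, constants have the dependence stated for $\kappa$. For large $\mu$, the comparison principle gives $\varphi+\mu\rho\le u\le\varphi-\mu\rho$, so $|Du|\le C$. The upper bound in \eqref{qs} follows because $\varphi\in C^2(\ov\Omega)$.

Assume that $x_0=0$, that $\Omega\subset\{x_n>0\}$, and that $\p\Omega$ is the graph $x_n=\chi(x')$ near $0$. Write $\ell=\ell_0$ and $X(x')=(x',\chi(x'))$. The function $\phi=(\varphi-\ell)\circ X$ is nonnegative, vanishes at $0$, and is bounded in $C^{2,1/2}$. We will use the following standard consequence of $\det D^2u\geq\lambda$:
\begin{equation}\label{vol}
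K\subset\ov\Omega\ \text{ convex},\quad 0\le u-\ell\le h\ \text{ on }K\quad\Longrightarrow\quad|K|\le Ch^{n/2}.
\end{equation}

Extend $\varphi$ to a function in $W^{4,n}(\R^n)$. For small $t>0$, let $P$ be the cubic polynomial such that $D^j(\varphi-P)$ has mean zero on $B_{2t}$ for $0\le j\le3$. By the Sobolev and Poincar\'e inequalities,
\[
\|D^j(\varphi-P)\|_{L^\infty(B_{2t})}\le Ct^{3-j}\|D^4\varphi\|_{L^n(B_{2t})},\qquad j=0,1,2 .
\]
Since $D^3\varphi\in L^{2n}$, the coefficients of $P$ are at most $Ct^{-1/2}$. Thus $(P-\ell)\circ X$ has $C^{3,1}$ norm at most $Ct^{-1/2}$. Expand this function at $0$ and add its values at $\pm te_1$, so that the odd terms cancel. We obtain
\[
\phi(te_1)+\phi(-te_1)\le h:=\phi_{11}(0)t^2+\omega(t)t^3,\qquad
\omega(t):=C\Big(t^{1/2}+\sup_x\|D^4\varphi\|_{L^n(B_{2t}(x))}\Big).
\]
Note that $\omega(t)\to0$ as $t\to0$, at a rate controlled by $\|\varphi\|_{W^{4,p}}$ if $p>n$.

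Because $\phi\geq0$, both $\phi(te_1)$ and $\phi(-te_1)$ are at most $h$. Consider the simplex with vertices $0$, $X(\pm te_1)$ and $X(\sqrt h\,e_j)$, $2\le j\le n-1$. On it $u-\ell\le Ch$, and its volume is
\[
\frac1{n!}\,t\,\big(\chi(te_1)+\chi(-te_1)\big)h^{\frac{n-2}2}\geq c\,t^3h^{\frac{n-2}2}.
\]
By \eqref{vol}, $t^3\le C_1(\phi_{11}(0)t^2+\omega(t)t^3)$. Fixing $t$ with $C_1\omega(t)\le1/2$ gives $\phi_{11}(0)\geq c$. The tangential direction $e_1$ was arbitrary, so $D^2\phi(0)\geq cI_{n-1}$. This proves the lower bound in \eqref{qs} for $|x|\le r_0$, with $r_0$ a small constant.

Finally, let $x\in\p\Omega$ with $|x|>r_0$, so that $x_n\geq c$. Let $h>(u-\ell)(x)$ be small. The simplex with vertices $0$, $x$ and $X(\sqrt h\,e_j)$, $1\le j\le n-1$, has volume at least $\frac1{n!}h^{(n-1)/2}(x_n-C\sqrt h)$. By \eqref{vol}, $x_n\le C\sqrt h$. Hence $(u-\ell)(x)\geq c$.
\end{proof}

Lemma \ref{sep} lets us use two known results. Part (i) below is Savin's boundary estimate \cite[Theorem 1.1 and Section 7]{S2} combined with Caffarelli's interior estimate \cite{Ca}; see also \cite[Chapter 10]{Le4}. Part (ii) is due to Le and Nguyen \cite[Theorem 1.7 and Corollary 2.3]{LN}, and extends \cite{CG,Le1}. It is stated there for functions in $W^{2,n}_{\rm loc}$, and passes to $W^{2,p}$ by density.

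\begin{prop}\label{known}
Let $u\in C(\ov\Omega)$ be convex, with $0<\lambda\le\det D^2u\le\Lambda$ and $u=\varphi$ on $\p\Omega$. Assume \eqref{qs}, and let $0<\alpha<1$.
\begin{itemize}
\item[(i)] If $\varphi\in C^{2,\alpha}(\ov\Omega)$ and $\det D^2u\in C^\alpha(\ov\Omega)$, then $u\in C^{2,\alpha}(\ov\Omega)$. Its norm is bounded in terms of the norms of these two functions and $n,\alpha,\lambda,\Lambda,\kappa,\Omega$.
\item[(ii)] If $u\in C^2(\ov\Omega)$ and $\alpha<2-n/p$, then every $z\in W^{2,p}(\Omega)$ satisfies
\[
\|z\|_{C^\beta(\ov\Omega)}\le C\big(\|z\|_{L^\infty(\Omega)}+\|z\|_{C^\alpha(\p\Omega)}+\|U^{ij}z_{ij}\|_{L^p(\Omega)}\big),
\]
where $\beta>0$ and $C$ depend only on $n,p,\alpha,\lambda,\Lambda,\kappa,\Omega$.
\end{itemize}
\end{prop}

Uniqueness comes from concavity, as in \cite{TW08,CW}. We give the proof because we need it for admissible solutions.

\begin{lem}\label{uniq}
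Under (A1), there is at most one admissible solution.
\end{lem}

\begin{proof}
The function $s\mapsto G(s^n)$ has derivative $nb(s^n)$, so it is concave and strictly increasing. Hence $F(M)=G(\det M)$ is concave on positive definite matrices. By the equality case in Minkowski's determinant inequality, $F$ can be affine on a segment only if the endpoints are proportional.

Let $u_1,u_2$ be admissible solutions and $\zeta=u_1-u_2$. By \eqref{ibp} and \eqref{tang},
\[
\int_\Omega\big(w_1U_1^{ij}-w_2U_2^{ij}\big)\zeta_{ij}=\int_{\p\Omega}\psi\,\big(U_1^{\nu\nu}-U_2^{\nu\nu}\big)\zeta_\nu\geq0 .
\]
Since $w_kU_k=DF(D^2u_k)$, the integrand on the left is nonpositive, and so it vanishes. Thus $F$ is affine between $D^2u_1$ and $D^2u_2$ at each point. It follows that $D^2u_2=\tau D^2u_1$, where $\tau=(\det D^2u_2/\det D^2u_1)^{1/n}\in W^{1,2}(\Omega)\cap C(\ov\Omega)$. Both $U_1$ and $U_2=\tau^{n-1}U_1$ are divergence free, so $\tau$ is constant. The boundary condition on $w$ gives $\tau=1$, and the one on $u$ gives $u_1=u_2$.
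\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{est}]
We use the Leray-Schauder degree, following \cite{TW05}. For $0\le t\le1$, let $(P_t)$ denote \eqref{eq}-\eqref{bc} with data $tf$, $\varphi$ and $\psi_t=t\psi+1-t$. The universal constants above can be chosen independent of $t$, and $\omega_{tf}\le\omega_f$.

\emph{Step 1: choice of the levels.} By Lemma \ref{low2}, there is $\lambda$ with $0<\lambda<(G')^{-1}(1)$ such that every admissible solution of every $(P_t)$ has $\min d>\lambda$. Since $\omega_f(\delta)\to0$ as $\delta\to0$, (B$_p$) provides $T\geq\max\{M_0,(G')^{-1}(1)\}$ for which \eqref{top} is false. If the upper limit in (B$_p$) is infinite, $T$ can be chosen using only $\omega_f\le\|f\|_{L^p}$. Put $\Lambda=2T$. By Lemma \ref{up}, no admissible solution of any $(P_t)$ has $\max d=\Lambda$.

By Lemma \ref{sep} and Proposition \ref{known}(ii), there are $0<\beta<\min\{1,2-n/p\}$ and $R>1$ such that every admissible solution of $(P_t)$ with $\lambda\le d\le\Lambda$ satisfies $\|w\|_{C^\beta(\ov\Omega)}<R$. Define the bounded open set
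\[
\mathcal O=\big\{z\in C^\beta(\ov\Omega):\ G'(\Lambda)<z<G'(\lambda)\text{ on }\ov\Omega,\ \ \|z\|_{C^\beta(\ov\Omega)}<R\big\}.
\]

\emph{Step 2: the fixed point.} Given $z\in\ov{\mathcal O}$, let $u$ be the Aleksandrov solution of
\[
\det D^2u=(G')^{-1}(z)\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\p\Omega .
\]
Since $W^{4,n}(\Omega)\subset C^{2,\beta}(\ov\Omega)$, Lemma \ref{sep} and Proposition \ref{known}(i) give $\|u\|_{C^{2,\beta}(\ov\Omega)}\le C$. Hence $D^2u\geq C^{-1}I_n$. By \cite[Theorem 9.15]{GT}, the problem
\[
U^{ij}w_{ij}=tf\ \text{ in }\Omega,\qquad w=\psi_t\ \text{ on }\p\Omega
\]
has a unique solution $w=:\Phi_t(z)$ in $W^{2,p}(\Omega)$, and $\|w\|_{W^{2,p}(\Omega)}\le C$.

The embedding $W^{2,p}(\Omega)\subset C^\beta(\ov\Omega)$ is compact. The uniform bounds and the uniqueness for both Dirichlet problems show that $\Phi:[0,1]\times\ov{\mathcal O}\to C^\beta(\ov\Omega)$ is continuous and compact. A fixed point of $\Phi_t$ yields an admissible solution of $(P_t)$ with $\lambda\le d\le\Lambda$. By Step 1, it cannot lie on $\p\mathcal O$. Since $\Phi_0\equiv1\in\mathcal O$, we have $\deg(I-\Phi_1,\mathcal O,0)=1$. So \eqref{eq}-\eqref{bc} has an admissible solution satisfying the bounds above. It is unique by Lemma \ref{uniq}.

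\emph{Step 3: fourth derivatives.} We have $\log\det D^2u=g$, where $g=\log (G')^{-1}(w)$ is bounded in $W^{2,p}\cap W^{1,2p}$. Also $\varphi\in W^{4,p}\subset W^{3,2p}$. Differentiating the equation gives
\[
u^{ij}u_{ijk}=g_k,\qquad u^{ij}u_{ijkl}=g_{kl}+u^{ia}u^{jb}u_{ijk}u_{abl}.
\]
The coefficients $u^{ij}$ are uniformly elliptic and H\"older continuous. By the Calder\'on-Zygmund estimates, the first equation bounds $u$ in $W^{3,2p}(\Omega)$. The right hand side of the second is then bounded in $L^p$, and so $u$ is bounded in $W^{4,p}(\Omega)$. As usual, these estimates are applied to difference quotients. Near $\p\Omega$ one flattens the boundary by a $C^{3,1}$ map, takes tangential quotients, and recovers the remaining normal derivatives from the equation.

All the constants have the dependence stated in Theorem \ref{est}.
\end{proof}

\section{Proofs of the optimality statements and the Remarks}

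\begin{proof}[Proof of Theorem \ref{nonex}]
Choose $\gamma\geq0$ with
\[
1+n\theta<\gamma<\min\{2,n/p\},
\]
taking $\gamma=0$ if $\theta<-1/n$. Let $f=A|x|^{-\gamma}$ with $A>0$. Then $f\in L^p\cap L^q$ for some $q>n/2$.

Suppose that $u\in W^{4,p}(B_1)$ is a uniformly convex solution. The Gagliardo-Nirenberg inequality gives $D^3u\in L^{2p}$, so $w\in W^{2,p}(B_1)$. The coefficients $U^{ij}$ are continuous and uniformly elliptic, so $w\in W^{2,q}(B_1)$ by \cite[Theorem 9.15]{GT}. Lemma \ref{uniq}, with $q$ in place of $p$, shows that $u$ is radial.

Write $r=|x|$, $s(r)=u_r$ and $W(r)=w$. The function $s$ is increasing, with $s(0)=0$. The definition of $w$ and the divergence theorem on $B_r$ give
\[
(s^n)'=nr^{n-1}W^{-\frac1{1-\theta}},\qquad s^{n-1}W'=\frac{A}{n-\gamma}\,r^{n-\gamma}.
\]
In particular $W$ is increasing, so $W\le1$. The first equation then implies $s(1)\geq1$.

Integrate the second equation over $(0,r)$, using $W(0)>0$ and the monotonicity of $s$. With constants depending only on $n,\theta,\gamma$, we find
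\[
W(r)\geq cA\,r^{n+1-\gamma}s(r)^{1-n}.
\]
Inserting this in the first equation yields
\[
(s^{a})'\le CA^{-\frac1{1-\theta}}\,r^{a'-1},\qquad a=\frac{1-n\theta}{1-\theta}>0,\qquad a'=\frac{\gamma-1-n\theta}{1-\theta}>0 .
\]
Therefore $1\le s(1)^a\le CA^{-1/(1-\theta)}$, which is impossible for large $A$.
\end{proof}

\begin{proof}[Proof of Remark \ref{compare}]
By (B2), $G(t)\to\infty$ as $t\to\infty$. If the upper limit in (B$_p$) were finite for some $p>n$, then $G'$ would be integrable at infinity, a contradiction.
\end{proof}

\begin{proof}[Proof of Remark \ref{oneside}]
(a) Condition (B$_p$) was used only to exclude the level $\max d=\Lambda$. In the proof of Lemma \ref{up}, we may apply Lemma \ref{mp} with the exponent $q$. This gives \eqref{top} with $q$ in place of $p$, including in the definition of $\omega_f$. If $f\le0$, then \eqref{top} is false for every $T$.

(b) Condition (A3) was used only in Lemma \ref{low2}. If $2m\le m_0$, then \eqref{bm} gives
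\[
b(1)\le C(n,p)|\Omega|^{\frac2n-\frac1p}\|f^-\|_{L^p(\Omega)}.
\]
So $m>m_0/2$ when $\|f^-\|_{L^p(\Omega)}$ is small.
\end{proof}

\begin{proof}[Proof of Remark \ref{bdry}]
The example is a variant of those of Wang \cite{W}. Let $\Omega=B_1(e_n)=\{|x|^2<2x_n\}$ and $x''=(x_2,\dots,x_{n-1})$, the latter being absent if $n=2$. Set
\[
\varphi=5\cdot2^{-3/2}|x|^3+|x''|^2,\qquad
\ov u=5x_n^{3/2}+|x''|^2,\qquad
\underline u=3x_n^{3/2}+x_1^2x_n^{1/2}+|x''|^2 .
\]
Then $\varphi\in W^{4,q}(\Omega)$ for all $q<n$, and $\underline u\le\ov u=\varphi$ on $\p\Omega$. Both $\ov u$ and $\underline u$ are convex in $\Omega$, with
\[
\det D^2\ov u=0,\qquad\det D^2\underline u=2^{n-2}\Big(\frac92-\frac{3x_1^2}{2x_n}\Big)\geq\frac32 .
\]
A uniformly convex solution $u$ with $f=0$ and $\psi=G'(1)$ has constant $w$, so $\det D^2u=1$. By comparison, $0\le\underline u\le u\le\ov u$. Hence $u(0)=0$ and $Du(0)=0$. Along the circle in which $\p\Omega$ meets the $(x_1,x_n)$-plane, $u=O(|x|^3)$. Thus $u_{11}(0)=0$, contradicting $D^2u>0$ on $\ov\Omega$.
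\end{proof}

\begin{thebibliography}{TW08}

\bibitem[Ab]{Ab} M. Abreu, K\"ahler geometry of toric varieties and extremal metrics, \emph{Internat. J. Math.} {\bf 9} (1998), 641--651.

\bibitem[Ca]{Ca} L. A. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation, \emph{Ann. of Math.} {\bf 131} (1990), 135--150.

\bibitem[CG]{CG} L. A. Caffarelli and C. E. Guti\'errez, Properties of the solutions of the linearized Monge-Amp\`ere equation, \emph{Amer. J. Math.} {\bf 119} (1997), 423--465.

\bibitem[CW]{CW} A. Chau and B. Weinkove, Monge-Amp\`ere functionals and the second boundary value problem, \emph{Math. Res. Lett.} {\bf 22} (2015); arXiv:1404.2182.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem[L1]{Le1} N. Q. Le, Global second derivative estimates for the second boundary value problem of the prescribed affine mean curvature and Abreu's equations, \emph{Int. Math. Res. Not.} (2013); arXiv:1202.2191.

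\bibitem[L2]{Le2} N. Q. Le, $W^{4,p}$ solution to the second boundary value problem of the prescribed affine mean curvature and Abreu's equations, \emph{J. Differential Equations} {\bf 260} (2016); arXiv:1506.06727.

\bibitem[L3]{Le3} N. Q. Le, Singular Abreu equations and minimizers of convex functionals with a convexity constraint, \emph{Comm. Pure Appl. Math.} {\bf 73} (2020); arXiv:1811.02355.

\bibitem[L4]{Le4} N. Q. Le, \emph{Analysis of Monge-Amp\`ere equations}, Graduate Studies in Mathematics 240, Amer. Math. Soc., 2024.

\bibitem[LN]{LN} N. Q. Le and T. Nguyen, Global $W^{1,p}$ estimates for solutions to the linearized Monge-Amp\`ere equations, \emph{J. Geom. Anal.} {\bf 27} (2017); arXiv:1602.02194.

\bibitem[LZ]{LZ} N. Q. Le and B. Zhou, Solvability of a class of singular fourth order equations of Monge-Amp\`ere type, \emph{Ann. PDE} {\bf 7} (2021); arXiv:2011.05262.

\bibitem[S1]{S1} O. Savin, A Liouville theorem for solutions to the linearized Monge-Amp\`ere equation, \emph{Discrete Contin. Dyn. Syst.} {\bf 28} (2010), 865--873.

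\bibitem[S2]{S2} O. Savin, Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge-Amp\`ere equation, \emph{J. Amer. Math. Soc.} {\bf 26} (2013), 63--99.

\bibitem[TiW]{TiW} G. Tian and X.-J. Wang, A class of Sobolev type inequalities, \emph{Methods Appl. Anal.} {\bf 15} (2008), 263--276.

\bibitem[TW05]{TW05} N. S. Trudinger and X.-J. Wang, The affine Plateau problem, \emph{J. Amer. Math. Soc.} {\bf 18} (2005), 253--289.

\bibitem[TW08]{TW08} N. S. Trudinger and X.-J. Wang, Boundary regularity for the Monge-Amp\`ere and affine maximal surface equations, \emph{Ann. of Math.} {\bf 167} (2008), 993--1028.

\bibitem[W]{W} X.-J. Wang, Regularity for Monge-Amp\`ere equation near the boundary, \emph{Analysis} {\bf 16} (1996), 101--107.

\end{thebibliography}

\end{document}
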